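\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\nr}{{\rm nr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Unramified $H^3$ for geometrically rational fourfolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}\begin{footnotesize}
A variety is {\it geometrically rational} if it is rational over an algebraic closure of its ground field.

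Let $\F$ be any finite field. We construct a smooth projective geometrically rational fourfold over $\F$ whose third unramified cohomology group is non-zero. In odd characteristic, Galois descent and the integral Tate conjecture fail for its cycles of codimension two, and four is the least dimension of a geometrically rational variety with these properties.

The cohomology class is the product of a constant character and a class in $K_2$. It is detected by the monodromy of a double cover along a cycle of four lines.
\end{footnotesize}
\end{abstract}

\section{Introduction}

\paragraph{Unramified $H^3$ and cycles of codimension two.}
Let $\F$ be a finite field of characteristic $p$, with absolute Galois group $G$. Let $Y$ be a smooth projective geometrically connected variety over $\F$, and $\ov Y:=Y\times_\F\ov\F$. For each prime $\ell$ there is the {\it third unramified cohomology group}
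\begin{equation}\label{H3}
H^3_\nr(Y,\Q_\ell/\Z_\ell(2)):=H^0_{\rm Zar}(Y,{\cal H}^3(\Q_\ell/\Z_\ell(2))).
\end{equation}
It is a stable birational invariant, and a degree three analog of the Brauer group. Colliot-Th\'el\`ene and Kahn \cite{CK} showed that it governs the cokernels of the two maps
\begin{equation}\label{descent}
\CH^2(Y)\lra \CH^2(\ov Y)^G,
\end{equation}
\begin{equation}\label{tate}
\CH^2(Y)\otimes\Z_\ell\lra H^4(Y,\Z_\ell(2)),\qquad \ell\not=p.
\end{equation}
Surjectivity of (\ref{descent}) is Galois descent for cycles of codimension two. Surjectivity of (\ref{tate}) is an integral form of the Tate conjecture.

\paragraph{The question of dimension.}
Let $\ell\not=p$. The following is known about the group (\ref{H3}).

\begin{itemize}
\item It is zero for curves and surfaces \cite{CSS}, \cite{K2}.

\item It is an open question whether it is zero for all threefolds \cite{CK}. Parimala and Suresh \cite{PS} proved that it is zero for conic bundles over surfaces, when $p$ is odd.

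\item Pirutka \cite{P} found the first examples where it is non-zero, and where (\ref{descent}) is not onto. They are geometrically rational of dimension five, and exist for almost all $p$.

\item Scavia and Suzuki \cite{SS1} found examples of dimension four. These come from torsion in $H^3(\ov Y,\Z_2)$, and so are not geometrically rational.
\end{itemize}

For geometrically rational threefolds the group (\ref{H3}) is zero. This is a consequence of a theorem of Koll\'ar and Tian \cite{KT}, see Section \ref{Sec4.1}. So among geometrically rational varieties the remaining case is dimension four. As far as we know, it has been open. We settle it in this paper.

\paragraph{The fourfold $X$.}
Let $L$ be the quadratic extension of $\F$.

\begin{theorem}\label{MT1}
For every finite field $\F$ there is a smooth projective fourfold $X$ over $\F$ which is rational over $L$, and such that
$$
H^3_\nr(X,\Q_2/\Z_2(2))\not=0.
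$$
It is a conic bundle over a smooth projective $\F$-rational threefold.
\end{theorem}

For $p=2$ the coefficients are defined by the logarithmic de Rham--Witt sheaves, see the Appendix. The fourfold is explicit. For example, over $\F_2$ it is a model of the affine hypersurface
$$
\xi_1^2+\xi_1\xi_2+\xi_2^2=xy\Bigl(c^2+cg+g^2+x^2(x+1)y^4\Bigr),\qquad g:=(x^2+x+1)(y^2+y+1).
$$

Combining Theorem \ref{MT1} with the result for threefolds, we get the exact range of dimensions.

\begin{theorem}\label{MT2}
Let $\F$ be a finite field of odd characteristic $p$.

i) For every $n\geq 4$ there is a smooth projective geometrically rational variety $Y$ of dimension $n$ over $\F$ such that, for $\ell=2$, the group (\ref{H3}) is non-zero and neither (\ref{descent}) nor (\ref{tate}) is surjective.

ii) If $Y$ is smooth, projective and geometrically rational of dimension at most three, then (\ref{descent}) is surjective, and the group (\ref{H3}) is zero for all $\ell\not=p$.
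\end{theorem}

We say nothing about arbitrary threefolds, and we produce no classes of odd order.

\paragraph{A double cover and its monodromy.}
Let $(x,y)$ be the coordinates on $S=\PP^1\times\PP^1$, and let $D\subset S$ be the cycle of four lines on which $x$ or $y$ is $0$ or $\infty$. Let $\chi\in H^1(\F,\Z/2)$ be the class of $L$. Our cohomology class is
$$
\theta=\chi\cup\{xy,x\}.
$$
It is ramified on $S$ along $D$.

We define a double cover of $S$ which splits over each of the four lines, is unramified at all points of $D$ of odd degree, and has non-trivial monodromy around the cycle. The fourfold $X$ is birational to a quadric surface bundle over $S$ whose discriminant is this cover. The first two properties make $\theta$ unramified on $X$.

If $\theta$ were zero on $X$, there would be a function on the double cover whose norm is $x$ times a reduced norm from a quaternion algebra. We count the intersections of its divisor with one sheet over $D$, modulo two. Reciprocity on the curves other than the four lines shows that the count is even. Reciprocity on the four lines shows that it is odd, because of the monodromy.

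\paragraph{Relation to earlier constructions.}
Making a symbol unramified on a quadric bundle is the method of Artin--Mumford \cite{AM} and Colliot-Th\'el\`ene--Ojanguren \cite{CO}. Pirutka \cite{P} uses Pfister neighbors in five variables, whose function fields kill just one non-zero class in $H^3$. To go down by one dimension we use a form in four variables. Its function field kills a whole family of classes, and Section \ref{Sec3.2} shows that $\theta$ is not among them.

The idea of taking a discriminant which is a square on each side of a polygon comes from the quadric surface bundle of Hassett, Pirutka and Tschinkel \cite{HPT}. Our count is an elementary form of the two-dimensional reciprocity laws, see \cite{K2}. Obstructions given by these laws on cycles of curves were introduced by Colliot-Th\'el\`ene, Parimala and Suresh \cite{CPS}. In characteristic zero, symbols of degree three with one constant entry were recently used for universal torsors by Scavia, Tschinkel and Zhang \cite{STZ}.

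\paragraph{Organization of the paper.}
In Section \ref{Sec2} we construct the double cover and the fourfold, and check that $\theta$ is unramified. Section \ref{Sec3} shows that it is non-zero, which proves Theorem \ref{MT1}. Theorem \ref{MT2} is proved in Section \ref{Sec4}. The results quoted from the literature are stated in the Appendix, as Theorems \ref{A1}--\ref{A6}.

\section{The fourfold $X$ and its first properties}\label{Sec2}

\subsection{A double cover of $\PP^1\times\PP^1$}\label{Sec2.1}

\paragraph{The cycle of lines.}
Set $S:=\PP^1_\F\times\PP^1_\F$ and $K:=\F(S)=\F(x,y)$. Set $D:=D_1+D_2+D_3+D_4$, where
$$
D_1=\{x=0\},\quad D_2=\{y=0\},\quad D_3=\{x=\infty\},\quad D_4=\{y=\infty\}.
$$
The four singular points of $D$ are called {\it corners}. We denote the corner $D_3\cap D_4$ by $O$. The function
$$
s:=xy
$$
has order $\pm1$ along each $D_i$, and is invertible on $S-D$.

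Let $T$ be the set of closed points of $D$ of odd degree over $\F$. It contains the corners. A closed point of $D$ is outside of $T$ if and only if its residue field contains $L$.

\paragraph{The cover.}
Pick two polynomials over $\F$,
$$
a(t)=t^2+\alpha t+1,\qquad r(t)=t^2+\beta t,
$$
such that $a$ and $a-2r=-t^2+(\alpha-2\beta)t+1$ are irreducible. This can be done. Indeed, each fiber of the norm $L^*\to\F^*$ has $|\F|+1\geq3$ elements, and at most two of them lie in $\F$. So there are irreducible monic quadratic polynomials with constant term $1$, and with constant term $-1$. The former provide $\alpha$. If $p$ is odd, the latter provide $\beta$. If $p=2$, then $a-2r=a$, and $\beta$ is arbitrary.

Set
\begin{equation}\label{gh}
g:=a(x)a(y),\qquad h:=y^4r(x)\bigl(a(x)-r(x)\bigr),\qquad \Phi(z):=z^2-gz+h.
\end{equation}
We regard $g$ as a section of ${\cal O}(2,2)$, and $h$ as a section of ${\cal O}(4,4)$.

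\begin{definition}
Let $U\subset S$ be the open set where the section $g^2-4h$ is non-zero. The surface $\wt U$ is given by the equation $\Phi(\delta)=0$ in the total space of ${\cal O}(2,2)|_U$, where $\delta$ is the tautological section.
\end{definition}

The projection $\pi:\wt U\to U$ is finite \'etale of degree two. In particular $\wt U$ is smooth.

\begin{lemma}\label{cover}
i) One has $T\subset U$.

ii) The preimage of $D_i\cap U$ is a disjoint union of two curves $D_i^+$ and $D_i^-$, each projecting isomorphically onto $D_i\cap U$.

iii) One can label these curves, and choose a point $P^+\in\wt U$ over each $P\in T$, so that $P^+\in D_i^+$ whenever $P\in D_i$, with a single exception: $O^+\in D_4^-$.

iv) The surface $\wt U$ is connected. So $\Phi$ is irreducible over $K$.
\end{lemma}

\begin{proof}
The polynomial $h$ is divisible by $x$ and $y$, and has degree at most three in $x$. So the section $h$ vanishes on $D_1$, $D_2$ and $D_3$. The roots of $\Phi$ on these lines are $0$ and $g$. On $D_4$, in the trivialization given by the coefficient of $y^2$, the roots are $r(x)$ and $a(x)-r(x)$.

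So on each line the difference of the two roots is a section of ${\cal O}_{\PP^1}(2)$ given by one of the irreducible quadratic polynomials $a$ and $a-2r$. It vanishes only at a point of degree two. This gives i) and ii).

Set $D_i^+:=\{\delta=0\}$ for $i=1,2,3$, and $D_4^+:=\{\delta=r(x)\}$. For $P\in T$ lying on $D_1\cup D_2\cup D_3$, let $P^+$ be the point over $P$ where $\delta=0$. For the other $P\in T$, let $P^+$ be the point of $D_4^+$ over $P$. The section $r$ of ${\cal O}_{\PP^1}(2)$ vanishes at $x=0$ and does not vanish at $x=\infty$. This gives iii).

If $\wt U$ were disconnected, each of its two components would project isomorphically onto $U$. But by iii) the consecutive curves of the chain
$$
D_4^+,\quad D_1^+,\quad D_2^+,\quad D_3^+,\quad D_4^-
$$
intersect. So $D_4^+$ and $D_4^-$ lie in the same component. This gives iv).
\end{proof}

We denote by $\wt K=K(\delta)$ the function field of $\wt U$, and by ${\rm Nm}:\wt K\to K$ the norm. So ${\rm Nm}(z-\delta)=\Phi(z)$ for $z\in K$.

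\subsection{The fourfold $X$}\label{Sec2.2}

\paragraph{The norm form.}
For a field $E\supset\F$ set $E_L:=E\otimes_\F L$. Let $\xi\mapsto\ov\xi$ be its involution over $E$, and $N(\xi):=\xi\ov\xi$. This is a non-singular binary quadratic form over $E$. We often use the following remark.

\begin{lemma}\label{even}
Let $v$ be a valuation of $E$ whose residue field does not contain $L$. If $\xi\in E_L$ has the coordinates $\xi_1,\xi_2$ in a basis of $L$ over $\F$, then
$$
v(N(\xi))=2\min(v(\xi_1),v(\xi_2)).
$$
\end{lemma}

\begin{proof}
The form $N$ is anisotropic over the residue field.
\end{proof}

Pick $\lambda\in L-\F$. Set $\kappa:=\lambda-\ov\lambda\in L^*$ and $\Delta:=\kappa^2\in\F^*$. Then $\ov\kappa=-\kappa$ and $N(\kappa)=-\Delta$. The elements of trace zero in $E_L$ form the line $E\kappa$. Consider the polynomial
$$
R(c):=N(c+\lambda g)+\Delta h\in K[c].
$$
For any $c$ and $z$ in a field containing $K$ we have
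$$
N(c+\lambda g-\kappa z)=(c+\lambda g-\kappa z)(c+\ov\lambda g+\kappa z)=N(c+\lambda g)+\Delta z(g-z).
$$
Therefore
\begin{equation}\label{key}
R(c)=N(c+\lambda g-\kappa z)+\Delta\Phi(z).
\end{equation}

\begin{definition}
The variety $X^\circ$ is the hypersurface
\begin{equation}\label{X}
N(\xi)=s\,R(c)
\end{equation}
in the affine space over $\F$ with the coordinates $(x,y,c,\xi_1,\xi_2)$.
\end{definition}

Over $L$ the form $N$ is a product of two independent linear forms, and (\ref{X}) can be solved for one of them. So $X^\circ$ is geometrically integral, and rational over $L$.

\paragraph{A smooth projective model.}
We need resolution of singularities only in dimension three.

\begin{proposition}\label{model}
The variety $X^\circ$ is birational to a smooth projective fourfold $X$, which is a conic bundle over a smooth projective $\F$-rational threefold.
\end{proposition}

\begin{proof}
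Regard $f:=sR(c)$ as a rational function on $(\PP^1_\F)^3$. By Theorem \ref{A4} there is a smooth projective birational model $B$ of $(\PP^1_\F)^3$ on which the support of ${\rm div}(f)$ has simple normal crossings.

Suppose that two components of ${\rm div}(f)$ of odd multiplicity meet. Blow up their intersection. This keeps the normal crossings and separates the two components, and $f$ has even order along the exceptional divisor. After finitely many such steps we get
$$
{\rm div}(f)=Z+2M,\qquad \mbox{where $Z$ is a smooth reduced divisor.}
$$
If $m$ is a local equation of $M$, then $f_0:=f/m^2$ is a local equation of $Z$. The families of plane conics
$$
N(\xi)=f_0\,\zeta^2
$$
are glued by rescaling $\zeta$. They form a hypersurface $X$ in a $\PP^2$-bundle over $B$. It is flat over $B$, and birational to $X^\circ$.

The projection to $B$ is smooth at the points where $\xi\not=0$, since $N$ is non-singular. At a point where $\xi=0$ we have $\zeta\not=0$ and $f_0=0$, and so $df_0\not=0$. Hence $X$ is smooth.
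\end{proof}

\subsection{The class $\theta$}\label{Sec2.3}

We write $H^3(E)$ for $H^3(E,\Z/2(2))$.

\begin{definition}
The class $\theta\in H^3(K)$ is the product $\chi\cup\{s,x\}$. Its image in $H^3(\F(X))$ is denoted by $\theta_X$.
\end{definition}

\begin{lemma}\label{local}
Let ${\cal O}$ be a henselian discrete valuation ring whose fraction field $E$ contains $K$. Assume that at least one of $x,y$ is not a unit of ${\cal O}$. Then $E$ contains $L$, or a root of $\Phi$.
\end{lemma}

\begin{proof}
Since $S$ is proper, we have a map ${\rm Spec}\,{\cal O}\to S$. By the assumption, the image $P$ of the closed point lies on $D$. If $P$ is a closed point of even degree, the residue field of ${\cal O}$ contains $L$. Then so does ${\cal O}$.

Otherwise $P$ is a point of $T$, or the generic point of one of the lines. By Lemma \ref{cover} it lies in $U$, and has a preimage in $\wt U$ with the same residue field. Since $\pi$ is \'etale and ${\cal O}$ is henselian, the map ${\rm Spec}\,{\cal O}\to U$ lifts to $\wt U$. So $\Phi$ has a root in $E$.
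\end{proof}

\begin{proposition}\label{unram}
The class $\theta_X$ is unramified on $X$.
\end{proposition}

\begin{proof}
We use Theorem \ref{A2}. Take a point of codimension one on $X$. If $x$ and $y$ are units at this point, then $\theta_X$ comes from its local ring. Otherwise let $E$ be the fraction field of the henselization of the local ring. We show that $\theta_X$ is zero in $H^3(E)$.

If $L\subset E$, then $\chi$ is zero over $E$. If not, then by Lemma \ref{local} the polynomial $\Phi$ has a root $z\in E$. By (\ref{key}), the non-zero element $R(c)$ of $E$ is a norm from $E_L$. Then by (\ref{X}) so is $s$. Hence $\chi\cup\{s,x\}=0$ over $E$ by the projection formula.
\end{proof}

\section{Non-vanishing of the class $\theta_X$}\label{Sec3}

\subsection{Reduction to a norm equation}\label{Sec3.1}

Let $V:=K_L\oplus K_L$. Consider the quadratic form on $V$
$$
\nu(\xi,\eta):=N(\xi)-sN(\eta).
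$$
It is the reduced norm of the quaternion algebra $(\chi,s)$ over $K$. So its non-zero values form a subgroup of $K^*$.

\begin{proposition}\label{reduction}
Suppose that $\theta_X=0$. Then there exist $w\in\wt K^*$ and $v\in V$ such that
\begin{equation}\label{normeq}
{\rm Nm}(w)=x\,\nu(v).
\end{equation}
\end{proposition}

\begin{proof}
The Pfister form of $\theta$ is the form on $K_L\oplus K_L\oplus V$ given by
$$
\varphi(\xi,\eta,v):=N(\xi)-sN(\eta)-x\,\nu(v).
$$
It is anisotropic over $K$. To see this, take the lexicographic monomial valuation $K^*\to\Z^2$, whose residue field is $\F$. The values of $1$, $s$, $x$, $sx$ are distinct modulo $2\Z^2$. So the assertion follows from Lemma \ref{even}.

The field $\F(X)$ is the function field of the quadric surface over $K$ defined by the form
$$
\psi(\xi,c,e):=N(\xi)-s\Bigl(N(c+\lambda ge)+\Delta he^2\Bigr)
$$
on $K_L\oplus K\oplus K$. The binary form in the brackets has the discriminant $\Delta(g^2-4h)\not=0$. So $\psi$ is non-singular.

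By Theorems \ref{A1} and \ref{A3} i), the form $\varphi$ is hyperbolic over $\F(X)$. The form $\psi$ is anisotropic, for otherwise $\F(X)$ would be purely transcendental over $K$, and $\varphi$ would stay anisotropic. Both forms represent $1$. So by Theorem \ref{A3} ii) there is an isometric embedding $\iota$ of $\psi$ into $\varphi$.

The subspace $\{e=0\}$ also has the isometric embedding $(\xi,c,0)\mapsto(\xi,c,0)$. By Theorem \ref{A3} iii) we may assume that $\iota$ extends it. The vector $\iota(0,0,1)$ is orthogonal to the first summand $K_L$. So it equals $(0,\mu,v_0)$ for some $\mu\in K_L$ and $v_0\in V$. Evaluating $\psi=\varphi\circ\iota$ at $(0,c,1)$, we get
\begin{equation}\label{compare}
sR(c)=sN(c+\mu)+x\,\nu(v_0)\qquad\mbox{for all $c\in K$}.
\end{equation}
The coefficients of $c$ show that $\mu$ and $\lambda g$ have the same trace. Hence $\mu=\lambda g-\kappa z$ with $z\in K$. Now (\ref{key}) and (\ref{compare}) give
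$$
s\Delta\,\Phi(z)=x\,\nu(v_0).
$$
Here $\Phi(z)={\rm Nm}(z-\delta)$ is non-zero by Lemma \ref{cover} iv), and $s\Delta=\nu(0,\kappa)$. Since the non-zero values of $\nu$ form a group, $w=z-\delta$ satisfies (\ref{normeq}) for some $v$.
\end{proof}

\subsection{The monodromy obstruction}\label{Sec3.2}

\begin{theorem}\label{obstruction}
Equation (\ref{normeq}) has no solution with $w\in\wt K^*$ and $v\in V$.
\end{theorem}

\begin{proof}
Given two divisors without common components on a smooth surface, we denote by $(C\cdot C')_P$ their intersection multiplicity at a closed point $P$. For curves with local equations $f$ and $f'$ it is the length of ${\cal O}_P/(f,f')$. So it does not include the factor $\deg P$.

Suppose that $(w,v)$ is a solution. We call the eight curves $D_i^\pm$ the {\it sheets}. Write the divisor of $w$ on $\wt U$ as
$$
{\rm div}(w)=W+\sum_{\mbox{\scriptsize sheets }A}m_A\,A,
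$$
where no sheet occurs in $W$. For $P\in T$ set
$$
e_P:=(W\cdot\pi^*D)_{P^+},\qquad e:=\sum_{P\in T}e_P.
$$
The sum is finite. The theorem follows from two incompatible claims:

\begin{enumerate}
\item The integer $e$ is even.

\item The integer $e$ is odd.
\end{enumerate}

All congruences below are modulo $2$.

\paragraph{Proof of Claim 1.}
Let $C\subset S$ be an integral curve which meets $U$ and is not contained in $D$. Let $W_C$ be the part of $W$ lying over $C$. We show that the contribution of $W_C$ to $e$ is even. There are two cases.

\vskip 2mm
A) {\it Suppose that $W_C\equiv m\,\pi^*C$ for an integer $m$.} The map $\pi$ is \'etale, and the points $P^+$ and $P$ have the same residue field. So $(\pi^*C\cdot\pi^*D)_{P^+}=(C\cdot D)_P$. Since $T$ is the set of all points of odd degree on $D$, we have
$$
\sum_{P\in T}(C\cdot D)_P\equiv\sum_{P\in D}\deg(P)\,(C\cdot D)_P=C\cdot D.
$$
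The right hand side is even, because $D$ has bidegree $(2,2)$.

\vskip 2mm
B) {\it Suppose that there is no such $m$.} The divisor $\pi^*C$ is reduced. So it has two components, each birational to $C$, and the orders of $w$ along them have opposite parities. Thus ${\rm Nm}(w)$ has odd order along $C$. The functions $x$ and $s$ are units at the generic point of $C$. By (\ref{normeq}), the order of $\nu(v)$ along $C$ is odd. Therefore the reduction of $\nu$ is isotropic over $\F(C)$: otherwise all non-zero values of $\nu$ would have even order.

Let ${\mathfrak p}$ be a place of $\F(C)$ of odd degree over $\F$. If $\ord_{\mathfrak p}(s)$ were odd, the form $N(\xi)-sN(\eta)$ would be anisotropic over $\F(C)$ by Lemma \ref{even}. So
\begin{equation}\label{places}
\mbox{$\ord_{\mathfrak p}(s)$ is even for every place ${\mathfrak p}$ of $\F(C)$ of odd degree.}
\end{equation}

Let $\wt C$ be one of the two components, and $P\in T$. Let $t$ be a local equation of $D$ at $P$. Then
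$$
(\wt C\cdot\pi^*D)_{P^+}=\sum_{\mathfrak p}[\F({\mathfrak p}):\F(P)]\,\ord_{\mathfrak p}(t),
$$
where ${\mathfrak p}$ runs over the places of $\F(\wt C)=\F(C)$ centered at $P^+$. The function $s$ has odd order along each $D_i$, so $s/t$ is a square times a unit at $P$. Hence $\ord_{\mathfrak p}(t)\equiv\ord_{\mathfrak p}(s)$. If $[\F({\mathfrak p}):\F(P)]$ is odd, then ${\mathfrak p}$ has odd degree, and (\ref{places}) applies. So every term of the sum is even. This proves Claim 1.

\paragraph{Proof of Claim 2.}
For a sheet $A$ over $D_i$, let $k_A=\pm m_A$ be the integer such that $w/s^{k_A}$ is a unit at the generic point of $A$. Restricting to $A$, we get a function
$$
w_A:=(w/s^{k_A})|_A\in\F(A)^*=\F(D_i)^*.
$$
We write $w_i^\pm$ for the function assigned to $D_i^\pm$.

Let $P\in T$. If $P$ is not a corner, a single sheet $A$ passes through $P^+$, and
$$
\ord_P(w_A)=(W\cdot A)_{P^+}=e_P.
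$$
If $P$ is a corner, two sheets $A$ and $A'$ cross transversally at $P^+$. Near this point the divisor of $w/s^{k_A}$ equals $W+(m_{A'}\pm m_A)A'$. So
$$
\ord_P(w_A)\equiv(W\cdot A)_{P^+}+m_A+m_{A'},
$$
and the same holds with $A$ and $A'$ interchanged. In both cases we get
\begin{equation}\label{point}
e_P\equiv\sum_{A\ni P^+}\ord_P(w_A).
\end{equation}

Let us add up (\ref{point}) over $P\in T$. By Lemma \ref{cover} iii), all sheets which occur are of the form $D_i^+$, except that at $O$ the sheet $D_4^-$ occurs instead of $D_4^+$. Therefore
$$
e\equiv\sum_{i=1}^4\ \sum_{P\in T\cap D_i}\ord_P(w_i^+)\ +\ \ord_O(w_4^+w_4^-).
$$
The divisor of $w_i^+$ on the projective line $D_i$ has degree zero, and the points outside of $T$ have even degrees. So each of the four inner sums is even, and
\begin{equation}\label{corner}
e\equiv\ord_O(w_4^+w_4^-).
\end{equation}

The involution of $\wt U$ interchanges $D_4^+$ and $D_4^-$. So, setting $k:=k_{D_4^+}+k_{D_4^-}$ and using (\ref{normeq}), we have
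$$
w_4^+w_4^-=({\rm Nm}(w)/s^k)|_{D_4}=x\cdot(\nu(v)/s^k)|_{D_4}.
$$
Write $\nu(v)=N(\xi)-sN(\eta)$. The field $\F(D_4)=\F(x)$ does not contain $L$. By Lemma \ref{even}, the first term has even order along $D_4$ and the second has odd order, unless they are zero. So only one of them contributes to the restriction of $\nu(v)/s^k$. This restriction is that of $N(\xi/s^{k/2})$ if $k$ is even, and that of $-N(\eta/s^{(k-1)/2})$ if $k$ is odd. By the same lemma the argument of $N$ is regular at the generic point of $D_4$. Thus
$$
w_4^+w_4^-=\pm\,x\,N(\rho),\qquad\rho\in\F(x)_L^*.
$$
The point $O$ is rational. So $\ord_O(N(\rho))$ is even by Lemma \ref{even}, while $\ord_O(x)=-1$. Now (\ref{corner}) shows that $e$ is odd. This proves Claim 2.
\end{proof}

\paragraph{Proof of Theorem \ref{MT1}.}
Take the fourfold $X$ from Proposition \ref{model}. The class $\theta_X$ is unramified by Proposition \ref{unram}. It is non-zero by Proposition \ref{reduction} and Theorem \ref{obstruction}. By Theorem \ref{A1} ii), its image in $H^3_\nr(X,\Q_2/\Z_2(2))$ is non-zero as well. \qed

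\subsection{A quadratic form in six variables}

The obstruction in Theorem \ref{obstruction} is not seen by any discrete valuation.

\begin{corollary}
The six-dimensional quadratic form ${\rm Nm}(w)-x\,\nu(v)$ is anisotropic over $K=\F(x,y)$. It is isotropic over the completion of $K$ at every discrete valuation.
\end{corollary}

\begin{proof}
The form $\nu$ is anisotropic, being a subform of $\varphi$. So the first assertion is Theorem \ref{obstruction}.

If the center of a valuation lies on $D$, then $\nu$ or ${\rm Nm}$ is isotropic over the completion by Lemma \ref{local}. Otherwise $x$ and $s$ are units at the center. Then the subform $z^2-x\,\nu(v)$ in five variables defines a smooth quadric over the local ring of the center. The residue field of this ring has transcendence degree at most one over $\F$. So it is a $C_2$-field, and the quadric has a point over it. This point lifts to the completion by Hensel's lemma.
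\end{proof}

\section{Cycles of codimension two}\label{Sec4}

Let $Y$ be a smooth projective geometrically rational variety over $\F$, and $\ell\not=p$. The groups $H^3_\nr(\ov Y,\Q_\ell/\Z_\ell(2))$ and ${\rm Br}(\ov Y)\{\ell\}$ are birational invariants, so they are zero. The torsion of $H^3(\ov Y,\Z_\ell(1))$ is a quotient of the second group, so it is zero too. Thus Theorem \ref{A5} i) gives
\begin{equation}\label{iso}
H^3_\nr(Y,\Q_\ell/\Z_\ell(2))\stackrel{\sim}{\lra}{\rm Coker}\Bigl(\CH^2(Y)\to\CH^2(\ov Y)^G\Bigr)\{\ell\}.
\end{equation}

\subsection{Geometrically rational threefolds}\label{Sec4.1}

We include the next result to show that Theorem \ref{MT1} is sharp, and do not claim it as new. Its substance is the theorem of Koll\'ar and Tian. Results of this kind for wider classes of varieties are proved in \cite{T} and \cite{SS2}.

\begin{proposition}\label{threefold}
If $Y$ is a smooth projective geometrically rational variety of dimension at most three over $\F$, the map (\ref{descent}) is surjective.
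\end{proposition}

\begin{proof}
The variety $Y$ is a retract of $Y\times\PP^j$. So we may assume that $\dim Y=3$. Let ${\cal A}\subset\CH^2(\ov Y)$ be the subgroup of algebraically trivial classes. A rational variety is separably rationally connected. So by Theorem \ref{A6} it is enough to show that ${\cal A}^G$ lies in the image of $\CH^2(Y)$.

By Theorem \ref{A4} there is a birational morphism $Y'\to\ov Y$, where $Y'$ is obtained from $\PP^3_{\ov\F}$ by blowing up points and smooth curves $C_1,\dots,C_m$. By the blow-up formula, the algebraically trivial part of $\CH^2(Y')$ is $\bigoplus_i{\rm Pic}^0(C_i)$. The push-forward to $\ov Y$ is left inverse to the pull-back. So we get a split surjection $\bigoplus_i{\rm Pic}^0(C_i)\to{\cal A}$, given by correspondences.

The curves and the correspondences are defined over a finite extension $\F'$ of $\F$. Let $C$ be the disjoint union of these curves over $\F'$, regarded as a curve over $\F$. The correspondences form a cycle on $C\times_\F Y$. It provides a $G$-equivariant map
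$$
\gamma:{\rm Pic}^0(\ov C)\lra{\cal A}.
$$
The curves $C_i$ are among the components of $\ov C$. So $\gamma$ is a split surjection of abstract groups.

The group ${\rm Pic}^0(\ov C)$ is torsion and divisible, and its $n$-torsion is finite for each $n$. The same holds for its direct summand ${\cal M}:={\rm Ker}\,\gamma$. Let $\sigma\in G$ be the Frobenius. The endomorphism $\sigma-1$ of ${\cal M}$ has finite kernel, since ${\rm Pic}^0(\ov C)^G$ is finite. So it is surjective on each primary component of ${\cal M}$. Hence $H^1(G,{\cal M})=0$, and $\gamma$ maps ${\rm Pic}^0(\ov C)^G$ onto ${\cal A}^G$.

Finally, every element of ${\rm Pic}^0(\ov C)^G$ is the class of a divisor on $C$, because finite fields have trivial Brauer groups. Its image under $\gamma$ therefore comes from $\CH^2(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}

i) Set $Y:=X\times\PP^{n-4}$. Its group (\ref{H3}) for $\ell=2$ is the same as that of $X$, and so is non-zero by Theorem \ref{MT1}. By (\ref{iso}) the map (\ref{descent}) is not surjective.

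The variety $Y_L$ is rational, so its group (\ref{H3}) is $H^3(L,\Q_2/\Z_2(2))=0$. By restriction and corestriction, the group (\ref{H3}) of $Y$ is killed by $2$. So its maximal divisible subgroup is zero. By Theorem \ref{A5} ii) the cokernel of (\ref{tate}) has non-zero torsion.

ii) This follows from Proposition \ref{threefold} and (\ref{iso}). \qed

\section{Appendix: Symbols, quadratic forms and cycles}

\paragraph{Symbols.}
Let $E$ be a field containing $\F$. For $\ell\not=p$ one sets $\Z/\ell^m(2):=\mu_{\ell^m}^{\otimes2}$. For $\ell=p$ one sets $\Z/p^m(2):=W_m\Omega^2_{\log}[-2]$. The direct limit over $m$ is $\Q_\ell/\Z_\ell(2)$. In all cases a symbol $\{f_1,f_2\}\in K_2(E)$ has a class in $H^2(E,\Z/2(2))$. So the product $\chi\cup\{f_1,f_2\}\in H^3(E,\Z/2(2))$ is defined.

The following is due to Merkurjev and Suslin \cite{MS} for odd $p$. For $p=2$ it is due to Kato \cite{K1} and Bloch, Gabber and Kato \cite{BK}. See also \cite[\S16]{EKM}.

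\begin{theorem}\label{A1}
i) The class $\chi\cup\{f_1,f_2\}$ is zero if and only if the Pfister form $N\otimes\langle1,-f_1\rangle\otimes\langle1,-f_2\rangle$ is isotropic over $E$.

ii) The map $H^3(E,\Z/2(2))\to H^3(E,\Q_2/\Z_2(2))$ is injective.
\end{theorem}

The first assertion of the next theorem follows from the Gersten resolution, see \cite{BO}, \cite{GS}, \cite{CHK}. The second is \'etale excision.

\begin{theorem}\label{A2}
Let $Y$ be a smooth integral variety over $\F$. Then $H^3_\nr(Y,\Z/2(2))$ is the group of those classes in $H^3(\F(Y),\Z/2(2))$ which come from the local ring of every point of codimension one. A class comes from such a ring if it is zero over the fraction field of its henselization.
\end{theorem}

\paragraph{Quadratic forms.}
We call a quadratic form {\it non-singular} if its polar bilinear form is non-degenerate. The following holds over any field \cite[\S\S8, 9, 22]{EKM}.

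\begin{theorem}\label{A3}
i) An isotropic Pfister form is hyperbolic.

ii) {\rm (The subform theorem.)} Let $\varphi$ and $\psi$ be anisotropic non-singular forms representing $1$, with $\dim\psi\geq3$. If $\varphi$ is hyperbolic over the function field of the quadric $\psi=0$, then $\psi$ is isometric to a subform of $\varphi$.

iii) {\rm (Witt.)} An isometry between two subspaces of a non-singular quadratic space extends to an isometry of the whole space.
\end{theorem}

\paragraph{Resolution in dimension three.}

\begin{theorem}[{\cite[Section 4]{CP}}]\label{A4}
Let $B$ be a smooth projective threefold over a perfect field, and ${\cal I}$ a non-zero ideal sheaf on $B$. There is a sequence of blow-ups in smooth centers after which ${\cal I}$ becomes the ideal of a divisor whose support has simple normal crossings.
\end{theorem}

\paragraph{Cycles.}
Let $Y$ be a smooth projective geometrically connected variety over $\F$, and $\ell\not=p$. We denote by $A\{\ell\}$ the $\ell$-primary torsion of a group $A$.

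\begin{theorem}[{\cite[Th\'eor\`emes 6.8, 2.2]{CK}}]\label{A5}
i) There is an exact sequence
\begin{align*}
H^1\bigl(G,H^3(\ov Y,\Z_\ell(2))_{\rm tors}\bigr)&\lra{\rm Ker}\Bigl(H^3_\nr(Y,\Q_\ell/\Z_\ell(2))\to H^3_\nr(\ov Y,\Q_\ell/\Z_\ell(2))\Bigr)\\
&\lra{\rm Coker}\Bigl(\CH^2(Y)\to\CH^2(\ov Y)^G\Bigr)\{\ell\}\lra0.
\end{align*}

ii) The torsion subgroup of the cokernel of (\ref{tate}) is isomorphic to the quotient of the group (\ref{H3}) by its maximal divisible subgroup.
\end{theorem}

\begin{theorem}[\cite{KT}]\label{A6}
Assume that $\ov Y$ is separably rationally connected. Then every $G$-invariant class in the group of $1$-cycles on $\ov Y$ modulo algebraic equivalence is represented by a $1$-cycle on $Y$.
\end{theorem}

\end{document}
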